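\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\G}{\mathscr G}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Ben}{\operatorname{Ben}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Random products in abelian metric semigroups]{Random products in abelian metric semigroups\\ and Talagrand's convexity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
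We characterize the integer random vectors that are sums of boundedly many signed samples from an arbitrary product measure on finite sets. This has two main consequences.
First, the tail of a product of independent random variables in any abelian metric semigroup is determined, up to universal constants, by Bennett's exponential estimate for real-valued sums. No norm or linear structure is needed, but commutativity is.
Second, Talagrand's convexity problem has a positive answer for symmetric Poisson vectors, uniformly in the dimension and in the intensities. The Gaussian theorem of Hua, Song and Tudose and the fractional discrete theorem of Li correspond to very large and to very small intensities.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to determine the tail of a product of independent random variables in an abelian metric semigroup (see Theorem~\ref{TA}). The basic tool available at this level of generality is the inequality of Hoffmann--J{\o}rgensen \cite{HJ}. Khare and Rajaratnam proved it for metric semigroups, in a form that also contains the refinement in \cite{HM}. Here is its simplest case.

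\begin{theorem}[Khare and Rajaratnam \cite{KR1}]\label{Tkr}
Let $X_1,\dots,X_n$ be independent random variables in a separable metric semigroup $(\G,d_\G)$, let $z_0,z_1\in\G$, and put $U_n:=\max_{j\le n}d_\G(z_1,z_0X_1\cdots X_j)$. Then for all $s,t>0$,
\[
\P(U_n>3t+s)\le \P(U_n>t)^2+\P\Big(\max_{j\le n}d_\G(z_0,z_0X_j)>s\Big).
\]
\end{theorem}

An inequality of this kind propagates a tail bound once one is known. It does not say what makes the tail small in the first place. In a Banach space that question is answered by chaining, which estimates the norm of a sum through many real-valued sums; see Bednorz and Lata{\l}a \cite{BL}, Bednorz and Martynek \cite{BM}, Park and Pham \cite{PP}, and Talagrand's book \cite{Ta21}. This theory relies on a norm being a supremum of linear functionals. By the transfer principle of \cite{KR2}, it extends to abelian semigroups whose metric is homogeneous.

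Without homogeneity there may be no nonzero Lipschitz additive functional at all. The balls of a word metric, for instance, are just the sumsets $A$, $A+A$, \dots\ of a generating set. Whether such sumsets can be controlled by linear information is the content of Talagrand's convexity problems \cite{Ta95,Ta10}. Two cases were recently settled, following a reformulation by Song \cite{So}. Here and below, the terms of a sum may be arbitrarily dependent.

\begin{theorem}[Hua, Song and Tudose \cite{HST}]\label{Thst}
Every centered $1$-subgaussian random vector is a sum of a universal number of standard Gaussian vectors. Consequently, there is a universal $q$ such that the $q$-fold sumset of any closed set of Gaussian measure greater than $2/3$ contains a convex set of measure at least $1/2$.
\end{theorem}

\begin{theorem}[Li \cite{Li}]\label{Tli}
Let $Z$ be a random subset of a finite set, with $\P(I\subseteq Z)\le p^{|I|}$ for all $I$. Then $Z$ can be covered by two random sets, each containing the points independently with probability $p$.
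\end{theorem}

Theorem~\ref{Tli} is the fractional form of Talagrand's discrete convexity conjecture; the integral form is proved in \cite{OA}.

Three considerations motivate the present work. First, Theorems~\ref{Thst} and~\ref{Tli} describe opposite mechanisms: cancellation among many small terms, and the scarcity of rare terms. A general sum of independent variables involves both, and its points cannot be sorted in advance into two types. Theorem~\ref{TC} treats the two mechanisms together, for every product measure on finite sets.

Second, Theorem~\ref{Thst} is proved using log-concavity, which is absent from sparse or discrete measures, while Theorem~\ref{Tli} gives coverings and not exact sums. Theorem~\ref{TB} gives exact sums, and large convex sets, for symmetric Poisson measures of all intensities.

Third, one would like a transfer principle that assumes nothing about the metric. Theorem~\ref{TA} is such a principle, and it transfers directly from the real line. We show at the end of the paper that it fails without commutativity.

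\section{Abelian metric semigroups and the main results}

\begin{definition}
A \emph{metric semigroup} is a semigroup $\G$ with a metric satisfying $d_\G(ac,bc)=d_\G(a,b)=d_\G(ca,cb)$ for all $a,b,c$. Fix $z_0,z_1\in\G$, and for $x\in\G^n$ put
\[
U_n(x):=\max_{1\le j\le n}d_\G(z_1,z_0x_1\cdots x_j).
\]
\end{definition}

\begin{definition}
Let $X=(X_1,\dots,X_n)$ have independent coordinates in $\G$. For a tuple $\varphi=(\varphi_1,\dots,\varphi_n)$ of bounded Borel functions $\G\to\R$, put
\[
T_\varphi(x):=\sum_{i=1}^n\big(\varphi_i(x_i)-\E\varphi_i(X_i)\big),\qquad
\Lambda(\varphi):=\sum_{i=1}^n\E\big(e^{|\varphi_i(X_i)|}-1-|\varphi_i(X_i)|\big).
\]
If $X$ takes finitely many values, $E$ is a subset of its support and $L\in\N$, put
\[
\Ben_L(E):=\inf\Big\{\sum_k c_ke^{L\Lambda(\varphi^k)}\ :\ \sum_kc_ke^{T_{\varphi^k}}\ge1\text{ on }E\Big\},
\]
where the sums are finite and $c_k\ge0$.
\end{definition}

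The elementary estimate behind Bennett's inequality \cite{Be} is $\E e^{T_\varphi(X)}\le e^{\Lambda(\varphi)}$. Hence $\P(X\in E)\le\Ben_L(E)$, and $\Ben_L(E)$ is the best bound obtained from positive combinations of these estimates, each weakened by the factor $L$. For a general event it is useless. For example, the two halves of a string of $2m$ fair signs agree with probability $2^{-m}$, but this event has $\Ben_2=1$ (see the concluding remarks). For the tail of a random product, however, it is sharp.

\begin{utheorem}\label{TA}
For each $L\in\N$ there is $q=q(L)$ with the following property. Let $\G$ be a separable abelian metric semigroup, let $X_1,\dots,X_n$ be independent $\G$-valued random variables, and let $t\ge0$.
\begin{enumerate}
\item If a positive Borel measure $\nu$ on $\G^n$ satisfies
\begin{equation}\label{Eben}
\int e^{T_\varphi}\,d\nu\le e^{L\Lambda(\varphi)}\qquad\text{for all }\varphi,
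\end{equation}
then $\nu(U_n>qt)\le q\,\P(U_n(X)>t)$.
\item If the $X_i$ take finitely many values, then
\[
\frac1q\Ben_L(U_n>qt)\ \le\ \P(U_n(X)>t)\ \le\ \Ben_L(U_n>t).
\]
\end{enumerate}
Both assertions remain true with $U_n(x)$ replaced by $d_\G(z_1,z_0x_1\cdots x_n)$.
\end{utheorem}

In part (1), $\nu$ may be the law of arbitrarily dependent variables $Y_1,\dots,Y_n$. If all real sums $\sum\varphi_i(Y_i)$ obey Bennett's estimate, then the tails of the products of the $Y_i$ are dominated by those of the $X_i$, whatever the invariant metric.

As a quick application we get the Khinchin--Kahane inequality with a constant of optimal order. The inequality for abelian metric groups in \cite{KR2} has a constant of order $p^2$, and an integer multiple of the sum on its left side.

\begin{corollary}\label{Ckk}
Let $x_1,\dots,x_n$ lie in an abelian metric group, let $\varepsilon_i$ be independent fair signs, and let $S=\sum\varepsilon_ix_i$. Then $(\E\, d_\G(0,S)^p)^{1/p}\le C\sqrt p\ \E\, d_\G(0,S)$ for all $p\ge1$, with $C$ universal.
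\end{corollary}

Our second result is a convexity theorem. Given $\lambda_1,\dots,\lambda_N>0$, let $\Pi\in\Z^N$ have independent coordinates, $\Pi_a$ being the difference of two independent Poisson variables of mean $\lambda_a/2$. Thus $\E e^{\ip v\Pi}=\exp\sum_a\lambda_a(\cosh v_a-1)$.

\begin{utheorem}\label{TB}
There is a universal $q\in\N$ such that the following hold for all $N$ and all $\lambda_1,\dots,\lambda_N$.
\begin{enumerate}
\item A symmetric random vector $Y\in\Z^N$ with $\E e^{\ip vY}\le2\,\E e^{\ip v\Pi}$ for all $v\in\R^N$ is a sum of $q$ copies of $\Pi$.
\item For every $A\subseteq\Z^N$ there is a convex set $K\subseteq\R^N$ with
\[
K\cap\Z^N\subseteq\underbrace{A+\dots+A}_{q},\qquad \P(\Pi\notin K)\le4q\,\P(\Pi\notin A).
\]
\end{enumerate}
\end{utheorem}

To see the relation with Theorem~\ref{Thst}, let $W$ be symmetric with $\E e^{\ip vW}\le e^{|v|^2/4}$. Apply part (1), with all $\lambda_a=\lambda$, to the unbiased random rounding of $\sqrt\lambda\,W$, and let $\lambda\to\infty$. This writes $W$ as a sum of $q$ standard Gaussian vectors. For Theorem~\ref{Tli}, attach independent fair signs to the points of $Z$ and take all $\lambda_a=p$. This covers $Z$ by $q$ random sets of density $p$. We do not recover the optimal numbers of summands, and our proofs use arguments from both \cite{HST} and \cite{Li}.

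Theorems~\ref{TA} and~\ref{TB} come from one decomposition theorem.

\begin{definition}
Let $\Omega$ be the disjoint union of finite sets $\Omega_1,\dots,\Omega_n$, and let $\mu:\Omega\to(0,1]$ restrict to a probability $\mu_i$ on each $\Omega_i$. For $v\in\R^\Omega$ put $\|v\|_\mu^2:=\sum_x\mu(x)v(x)^2$, and let $(e_x)$ be the standard basis of $\R^\Omega$. A \emph{sample} is a random vector $X$ with law $\mu_1\otimes\dots\otimes\mu_n$, also viewed as a subset of $\Omega$. A \emph{signed sample} is a random vector with the law of $\sum_i(\xi_i-\xi_i')e_{X_i}$, where the $\xi_i,\xi_i'$ are fair bits in $\{0,1\}$, independent of each other and of the sample $X$.
\end{definition}

\begin{utheorem}\label{TC}
For each $L\in\N$ there is $q=q(L)$ with the following property. Let $Y\in\Z^\Omega$ be a centered random vector such that
\begin{itemize}
\item[(i)] $\E e^{\ip vY}\le L\exp(L\|v\|_\mu^2)$ whenever $\|v\|_\infty\le1$;
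\item[(ii)] $\|Y\|_\infty\le L$, and $Y$ is supported in $X^1\cup\dots\cup X^L$ for some samples $X^j$ coupled with $Y$.
\end{itemize}
Then $Y$ is a sum of $q$ signed samples.
\end{utheorem}

Conversely, by H\"older's inequality a sum of $q$ signed samples satisfies (i) and (ii) with $L$ depending only on $q$. So Theorem~\ref{TC} is a characterization.

\section{Proof of the decomposition theorem}

We extend probability spaces freely, and glue couplings along their common variables. The letter $C$ denotes universal constants, and $C_L$ constants depending only on $L$. We write $I(\cdot\,;\cdot)$ for mutual information, and use the entropy inequality
\begin{equation}\label{Eent}
\E_P\Phi\le\KL(P\|Q)+\log\E_Qe^\Phi .
\end{equation}
A \emph{sign vector} $\varepsilon$ has independent fair $\pm1$ coordinates, and $V\preceq W$ means that $\E f(V)\le\E f(W)$ for all convex $f$. We quote three results.

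\begin{theorem}[Liu and Zadik, {\cite[Theorem 2.1]{LZ}}]\label{Tlz}
Let $V\in\R^N$ take finitely many values, and let $b(V)$ be the maximum of $\E\ip V\varepsilon$ over all couplings with a sign vector. Put $\Delta_t(u,u'):=\min(1,|u-u'|^2/t^2)$ and
\[
R_V(t):=\min\Big(I(V;\widehat V)+\E\sum_a\Delta_t(V_a,\widehat V_a)\Big),
\]
the minimum being over couplings of $V$ with a copy $\widehat V$. Then $\int_0^\infty R_V(t)\,dt\le C\,b(V)$.
\end{theorem}

This is a distributional form of the Bednorz--Lata{\l}a theorem \cite{BL}.

\begin{theorem}[{\cite[Proposition 3.3]{HST}}]\label{Tcoup}
Let $V\in\R^N$ take finitely many values, and let $Z$ be centered, integrable and absolutely continuous. Suppose $V\preceq cZ$ for some $0<c<1$. Then there is a coupling with $\E[Z|V]=V$ in which each conditional law of $Z$ given $V$ has a log-concave density with respect to the law of $Z$.
\end{theorem}

\begin{theorem}[Caffarelli \cite{Ca}]\label{Tcaf}
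A probability measure with a log-concave density with respect to the standard Gaussian measure is the image of the latter under a $1$-Lipschitz map.
\end{theorem}

Call a random vector \emph{$K$-elementary} if, conditionally on some $\sigma$-field $\mathscr H$, its coordinates are independent, centered and bounded by $K$.

\begin{lemma}\label{Lint}
Let $K\in\N$. Suppose $W\in\Z^\Omega$ is $K$-elementary with respect to $\mathscr H$ and is supported in the union of $K$ samples that are $\mathscr H$-measurable. Then $W$ is a sum of $4K^2$ signed samples.
\end{lemma}

\begin{proof}
A centered law on $\{-K,\dots,K\}$ is a mixture of $\delta_0$ and centered laws on pairs $\{-a,b\}$. Let $J\subseteq\Z/(a+b)$ have $a$ elements and let $\tau$ be uniform in $\Z/(a+b)$. The centered law on $\{-a,b\}$ is that of $\sum_{k\in\Z/(a+b)}(1_J(\tau)-1_J(\tau+k))$. So a centered variable in $\{-K,\dots,K\}$ is a sum of $2K$ symmetric variables in $\{0,\pm1\}$. Each of these is a difference $\xi-\xi'$ of dependent fair bits, and hence equals $(\xi-\xi'')+(\xi''-\xi')$ with a fresh fair bit $\xi''$. This gives $4K$ terms, each distributed as a difference of independent fair bits.

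Assigning each point to the first sample containing it, write $W=\sum_{j\le K}\sum_iw_{ij}e_{X_i^j}$. Given $\mathscr H$, the variables $w_{1j},\dots,w_{nj}$ are independent and centered. Decompose them independently as above.
\end{proof}

A martingale with bounded diffusion matrix is a sum of two multiples of Brownian motions; this is the mechanism of \cite{So,HST}. We need bounded summands, which the next lemma supplies. Confining a martingale by moving it tangentially to a sphere is an idea familiar from Uchiyama's work \cite{Uc}.

\begin{lemma}\label{Lmart}
Let $(a(t))_{0\le t\le1}$ be a continuous martingale in $[-2,2]^N$ with $a(0)=0$ and $d\langle a\rangle=\Sigma\,dt$, where $0\le\Sigma\le\mathrm{Id}$. Then $a(1)$ is a sum of ten $C$-elementary vectors.
\end{lemma}

\begin{proof}
We write $a$ as a sum of five bounded martingales, each with orthogonal coordinates.

\emph{(a) Linear algebra.} Let the unit quaternions $u_1,\dots,u_5\in\HH=\R^4$ be the vertices of a regular simplex, and put $E_j:=\{(x,u_jx):x\in\HH\}\subset\HH^2$. The spaces $E_j^\perp=\{(x,-u_jx)\}$ meet pairwise in $0$. Put $s(\alpha):=(\sin(\alpha+2\pi j/5))_{j\le5}$; its coordinates sum to zero, and at most one vanishes. Consider the compact set
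\[
\mathscr C:=\Big\{(s(\alpha),\beta):\ \alpha\in\R,\ \beta\in\R^5,\ |\beta|=1,\ \sum_j\beta_j=0,\ \beta\perp s(\alpha)\Big\}.
\]
We claim that for $(s,\beta)\in\mathscr C$ the following map is onto:
\begin{equation}\label{Emap}
E_1\times\dots\times E_5\to\HH^2\times\HH^2,\qquad(w_j)\mapsto\Big(\sum s_jw_j,\ \sum\beta_jw_j\Big).
\end{equation}
Otherwise there is $(p,p')\ne0$ with $v_j:=s_jp+\beta_jp'\in E_j^\perp$ for all $j$.

Suppose $p,p'$ are linearly dependent. Then $v_j=c_jv$, where $v\neq0$ and $c$ is a nonzero combination of $s$ and $\beta$. Since $\sum c_j=0$, two of the $c_j$ are nonzero. So $v$ lies in two of the $E_j^\perp$, which is impossible.

Suppose $p,p'$ span a plane $P$. At least four $v_j$ are nonzero, and they span distinct lines of $P$ on which the quadratic form $|x|^2-|x'|^2$ vanishes. This form therefore vanishes on $P$, so $P$ has a basis $(x_0,x_0'),(x_1,x_1')$ with $x_0,x_1$ orthonormal. Each of the four corresponding quaternions $-u_j$ thus equals, for some $\tau$,
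\[
(x_0'\cos\tau+x_1'\sin\tau)\,\overline{(x_0\cos\tau+x_1\sin\tau)}=y_0+y_1\cos2\tau+y_2\sin2\tau,
\]
with $y_0,y_1,y_2$ independent of $j$. Four vertices of the simplex then lie in an affine plane, which is again impossible. This proves the claim. Hence \eqref{Emap} has a smooth bounded right inverse on a neighborhood of $\mathscr C$.

\emph{(b) A diffusion.} For $\vartheta\in\R^5$ define $\alpha$ and $\beta$ by $\vartheta_j=\alpha+2\pi j/5+\beta_j$ and $\sum\beta_j=0$. For small $\rho>0$, let $\mathscr O$ be the set of $(\vartheta,r)\in\R^5\times\R^5$ with
\[
\rho/2<|\beta|<2\rho,\qquad\max_j|r_j-1|<\rho^2,\qquad\Big|\sum_jr_j\cos\vartheta_j\Big|<\rho^{3/2}.
\]
Under the first two conditions, $\sum r_j\cos\vartheta_j=-\ip{s(\alpha)}\beta+O(\rho^2)$. So on $\mathscr O$ the pair $((r_j\sin\vartheta_j)_j,\beta/|\beta|)$ is within $O(\sqrt\rho)$ of $\mathscr C$. Fixing a small universal $\rho$, we obtain functions $w_j:\mathscr O\to E_j$, bounded and smooth with bounded derivatives, such that
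\begin{equation}\label{Ew}
\sum_jr_j\sin\vartheta_j\,w_j=-(1,0),\qquad\sum_j\beta_jw_j=0 .
\end{equation}
Fix a starting point with $\alpha=0$, $|\beta|=\rho$, $\beta\perp s(0)$ and all $r_j=1$. It lies in $\mathscr O$.

Using seven new independent Brownian motions in $\R^N$, form eight mutually orthogonal $\R^N$-valued martingales. The first is $a$, the first four have covariation $\Sigma\,dt$, and the last four have covariation $(\mathrm{Id}-\Sigma)\,dt$. Their $i$th coordinates form a martingale $H_i$ in $\HH^2$. For $i\ne k$ and $w=(x,u_jx)$, $w'=(x',u_jx')$ in the same $E_j$,
\begin{equation}\label{Eorth}
\ip w{dH_i}\ip{w'}{dH_k}=\big(\ip x{x'}-\ip{u_jx}{u_jx'}\big)\Sigma_{ik}\,dt=0 .
\end{equation}
For each $i$ and a small $\gamma>0$, solve
\[
d\vartheta_j=\gamma\ip{w_j(\vartheta,r)}{dH_i},\qquad dr_j=\tfrac12r_j\,d\langle\vartheta_j\rangle\qquad(j\le5)
\]
from the starting point until the exit from $\mathscr O$. By It\^o's formula, $d(r_j\cos\vartheta_j)=-r_j\sin\vartheta_j\,d\vartheta_j$. By \eqref{Ew}, $d\sum_jr_j\cos\vartheta_j=\gamma\,da_i$, and $|\beta|^2$ has no martingale part. Thus $\sum_j r_j\cos\vartheta_j$ stays within $2\gamma$ of its initial value, while $|\beta|^2$ and the $r_j$ change by at most $C\gamma^2$. For a small universal $\gamma$, the solution remains in $\mathscr O$ up to time $1$.

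Let $D_i^j$ be the process $r_j\cos\vartheta_j$ of the $i$th solution. Then $D^j$ is a martingale in $[-2,2]^N$, its coordinates are orthogonal by \eqref{Eorth}, and $\gamma\, a(1)=\sum_j(D^j(1)-D^j(0))$.

\emph{(c) Conclusion.} Fix $D=D^j$. Given $D(1)$, choose independent $\zeta_i\in\{\pm2\}$ with means $D_i(1)$. By orthogonality each product $\prod_{i\in U}D_i$ is a bounded martingale, so $\E\prod_{i\in U}\zeta_i=\prod_{i\in U}D_i(0)$ for all $U$. Hence the $\zeta_i$ are also unconditionally independent. Therefore $D(1)-D(0)=(\zeta-D(0))+(D(1)-\zeta)$ is a sum of two $4$-elementary vectors.
\end{proof}

\begin{lemma}\label{Ldense}
If $\theta\in\R^N$ takes finitely many values and $\theta\preceq\varepsilon$, then $\theta$ is a sum of eleven $C$-elementary vectors.
\end{lemma}

\begin{proof}
We follow the scheme of \cite{HST}. Let $Z$ have independent coordinates with density proportional to $e^{-x^2/2}$ on $[-1,1]$. Then $c:=\E|Z_1|>1/3$ and $c\varepsilon\preceq Z$, so Theorem~\ref{Tcoup} applies to $V=\theta/3$. Condition on $\theta$. By Theorem~\ref{Tcaf}, $Z$ has the law of $\Psi(W_1)$, where $W$ is a Brownian motion and $\Psi$ is $1$-Lipschitz with values in $[-1,1]^N$. The martingale $a(t)=\E[\Psi(W_1)|W_t]-\theta/3$ satisfies $da=\E[\nabla\Psi(W_1)|W_t]\,dW_t$, so Lemma~\ref{Lmart} applies to $a(1)=Z-\theta/3$. Now use $\theta=3Z-3(Z-\theta/3)$.
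\end{proof}

Lemma~\ref{Ldense} concerns signs on a fixed set of points. The main part of the proof reduces Theorem~\ref{TC} to this case, by conditioning on unions of two samples. The dual statement is that a function which is cheap to describe on each such union is close to one globally cheap function. This is modeled on direct product tests \cite{IKW,DL}. Measuring information conditionally on unordered pairs also occurs in \cite{SZ}.

\begin{proof}[Proof of Theorem~\ref{TC}]
We proceed in seven steps.\smallskip

\emph{Step 1: A homogeneous form of} (i). We claim that for some $K=K(L)$,
\begin{equation}\label{Ehom}
\E e^{\ip vY}\le\exp(K\|v\|_\mu^2)\qquad\text{whenever }\|v\|_\infty\le1 .
\end{equation}
This is clear if $\sigma:=\|v\|_\mu\ge1/2$. If $0<\sigma<1/2$, put $v':=v1_{\{|v|\le\sigma\}}$ and $v'':=v-v'$. Since $Y$ is centered and $e^u-1-u\le2(\cosh u-1)$,
\[
\E e^{\ip vY}-1\le\E(\cosh\ip{2v'}Y-1)+\E(\cosh\ip{2v''}Y-1).
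\]
The first term is at most $4\sigma^2\,\E\cosh\ip{v'/\sigma}Y\le C_L\sigma^2$. For the second, let $Q:=\sum_i|v''(X_i^1)|$, so that $\E Q\le\sigma$. By (ii), convexity, and independence of the $X^1_i$,
\[
\E\cosh\ip{2v''}Y\le\E\cosh(2L^2Q)\le\cosh(2L^2\E Q)\,e^{C_L\sigma^2}\le1+C_L\sigma^2 .
\]
This proves \eqref{Ehom}.\smallskip

\emph{Step 2: Duality.} Let $B,F$ be two more samples, independent of each other and of $(Y,X^1,\dots,X^L)$. The variable $\omega:=(Y,X^1,\dots,X^L,B,F)$ takes finitely many values. Let $T$ range over the $L+2$ random sets
\[
X^1\cup B,\quad\dots,\quad X^L\cup B,\quad B\cup F,\quad F .
\]
Let $\mathscr K_T$ consist of the functions of $\omega$ of the form $\E[\varepsilon1_T|\omega]$, where $\varepsilon\in\R^\Omega$ is a sign vector coupled with $\omega$ and independent of $T$. This is a compact convex set. Its support function at a random vector $V=V(\omega)\in\R^\Omega$ is
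\[
b_T(V):=\max_{\theta\in\mathscr K_T}\E\ip V\theta=\sum_\tau\P(T=\tau)\,b(V_{T,\tau}),
\]
where $V_{T,\tau}$ has the law of $V|_\tau$ given $T=\tau$. In Steps 3--6 we prove that, for every $V$,
\begin{equation}\label{Edual}
\E\ip VY\le C_L\sum_Tb_T(V).
\end{equation}
By the separation theorem this gives
\begin{equation}\label{Esplit}
Y=C_L\sum_T\theta_T\qquad\text{for some }\theta_T\in\mathscr K_T.
\end{equation}

\emph{Step 3: Codebooks.} Fix $V$. For $l\in\Z$ put $k_l:=\sum_T\sum_\tau\P(T=\tau)R_{V_{T,\tau}}(2^l)$. The functions $R$ are nonincreasing, so Theorem~\ref{Tlz} gives
\begin{equation}\label{Ek}
\sum_l2^lk_l\le C\sum_Tb_T(V).
\end{equation}
Fix $l$ until the end of Step 5, and write $k=k_l$ and $\Delta=\Delta_{2^l}$. Note that $\sqrt\Delta$ is a metric.

For each $T$ we define a random table $M_T$, with an entry $M_T[\tau]\in\R^\tau$ for every possible value $\tau$ of $T$. The entry at the actual value of $T$ is drawn, given $\omega$, as the optimal $\widehat V$ for $V|_T$. The other entries are drawn independently from the laws of the $V_{T,\tau}$. Then $M_T$ is independent of $T$, so
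\[
I(M_T;\omega)=I(M_T;\omega\,|\,T)=I(M_T[T];V|_T\,|\,T).
\]
Take the tables conditionally independent given $\omega$, and let $M:=(M_T)_T$. Then $I(M;\omega)\le\sum_TI(M_T;\omega)$, and hence
\begin{equation}\label{Ebudget}
I(M;\omega)+\sum_T\E\sum_{x\in T}\Delta\big(V(x),M_T[T](x)\big)\le k .
\end{equation}
Let $S$ be a uniformly random subset of $\{1,\dots,n\}$, independent of $(M,\omega)$. We will construct $G\in\R^\Omega$, a function of $(M,S,B,F)$ only, such that
\begin{equation}\label{Eglobal}
\E\sum_i\Delta\big(V(X_i^j),G(X_i^j)\big)\le Ck\qquad(j\le L).
\end{equation}

\emph{Step 4: Construction of $G$.} Write $B_S=(B_i)_{i\in S}$. Let $B'$ be a conditionally independent copy of $B$ given $(M,S,B_S,F)$; in particular $B'_S=B_S$. Put
\[
g:=M_{B\cup F}[B\cup F],\qquad g':=M_{B\cup F}[B'\cup F],\qquad u:=M_F[F],
\]
and for $i\in S$ put $y_i:=\Delta(g(B_i),g'(B_i))$ and $z_i:=\Delta(g(F_i),g'(F_i))$. The triples $(M,B,F)$ and $(M,B',F)$ have the same law. Comparing $g$ and $g'$ with $u$, and then $g$ and $u$ with $V$, we get
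\[
\E\sum_{i\in S}z_i\le4\,\E\sum_i\Delta(g(F_i),u(F_i))\le8k .
\]

Let $P$ be the law of $(M,S,B,B',F)$. Let $Q$ be the law under which $M,S,B,F$ are independent with their given marginals, and $B'$ is obtained from $B$ by resampling the coordinates $i\notin S$ independently from the $\mu_i$. By the chain rule, $\KL(P\|Q)\le2I(M;B,F)\le2k$.

Under $Q$, exchanging $B_i=B_i'$ with $F_i$ for any set of $i\in S$ preserves the law. It leaves $g$ and $g'$ unchanged, and exchanges $y_i$ with $z_i$. Consequently
\[
\E_Q\exp\sum_{i\in S}\Big(\frac{y_i}3-z_i\Big)=\E_Q\prod_{i\in S}\frac{e^{y_i/3-z_i}+e^{z_i/3-y_i}}2\le1,
\]
because each factor is convex in $(y_i,z_i)\in[0,1]^2$ and at most $1$ at the four corners. By \eqref{Eent}, $\E\sum_{i\in S}y_i\le30k$.

For $i\in S$, let $p_i(M,S,B_S,F)\in\R$ minimize $p\mapsto\E[\Delta(g(B_i),p)\,|\,M,S,B_S,F]$, and let $p_i=0$ at arguments of probability zero. Under this conditioning $g'(B_i)$ is independent of $g(B_i)$, so $\E\sum_{i\in S}\Delta(g(B_i),p_i)\le30k$. For every $i$ and $x\in\Omega_i$ define
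\[
G(x):=p_i\big(M,\ S\cup\{i\},\ (B_{S\setminus\{i\}},x),\ F\big).
\]
The event $i\in S$ has probability $1/2$ and is independent of $(g(B_i),G(B_i))$. Hence $\E\sum_i\Delta(g(B_i),G(B_i))\le60k$.\smallskip

\emph{Step 5: Proof of \eqref{Eglobal}.} Let $A:=X^j$ and $f:=M_{A\cup B}[A\cup B]$. For $x\in A\cup B$ put $\mathrm{err}(x):=\Delta(f(x),G(x))$. Comparing $f,V,g,G$ in turn gives $\E\sum_i\mathrm{err}(B_i)\le Ck$. By \eqref{Ebudget}, it suffices to prove the same bound with $A_i$ in place of $B_i$.

Let $\mathscr H_i$ be generated by $M$, $F$, $A\cup B$, $S\setminus\{i\}$ and $B_{S\setminus\{i\}}$. The set $\{A_i,B_i\}$, and the function $\mathrm{err}$ on it, are $\mathscr H_i$-measurable. Let $\kappa_i$ be the relative entropy of the law of $B_i$ given $\mathscr H_i$ with respect to the uniform law on that set. If $A_i\ne B_i$, then either both points have conditional probability at least $1/4$, or $\kappa_i\ge1/8$ by Pinsker's inequality. In all cases,
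\[
\E[\mathrm{err}(A_i)|\mathscr H_i]\le3\,\E[\mathrm{err}(B_i)|\mathscr H_i]+8\kappa_i .
\]

It remains to bound $\sum\E\kappa_i$. Given $(F,A\cup B)$, the sample $B$ is uniform on $\prod_i\{A_i,B_i\}$. Given also $M$, its mean relative entropy with respect to that uniform law is $I(M;B\,|\,F,A\cup B)\le k$. Given $S$, expand this by the chain rule, revealing the coordinates in $S$ first. The term of an index $i\notin S$ is conditioned on at least $B_S$, and further conditioning only increases mean relative entropy. As all terms are nonnegative,
\[
k\ge\sum_i\E[1_{\{i\notin S\}}\kappa_i]=\frac12\sum_i\E\kappa_i .
\]
This proves \eqref{Eglobal}.\smallskip

\emph{Step 6: Chaining.} Choose $l_0<l_1$ with $2^{l_1}\ge\|V\|_\infty:=\max_{\omega,x}|V(x)|$. For $l_0\le l<l_1$, let $G_l$ be given by Steps 3--5, with the same $S$ and with tables that are conditionally independent given $\omega$, and put $k_l':=k_l$. Put $G_{l_1}:=0$ and $k'_{l_1}:=n\|V\|_\infty^24^{-l_1}$, so that \eqref{Eglobal} holds at this scale too.

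For $l_0\le l<l_1$, let $h_l$ be the coordinatewise truncation of $(G_l-G_{l+1})/(3\cdot2^l)$ to $[-1,1]$. It is a function of $(S,B,F)$ and the tables of two scales, and $(S,B,F)$ is independent of $(Y,X^1)$. Thus \eqref{Ebudget} and \eqref{Eglobal} give
\[
I(h_l;Y,X^1)\le k_l'+k_{l+1}',\qquad\E\sum_ih_l(X_i^1)^2\le C(k_l'+k_{l+1}').
\]
For fixed $h\in[-1,1]^\Omega$ we have $\E\exp\big(\frac12\|h\|_\mu^2-\sum_ih(X_i^1)^2\big)\le1$, since $e^{-s}\le1-s/2$ on $[0,1]$. Apply \eqref{Eent} to the joint law of $h_l$ and $(Y,X^1)$ and the product of its two marginals, first with this bound and then with \eqref{Ehom}. We obtain
\begin{equation}\label{Elink}
\E\|h_l\|_\mu^2\le C(k_l'+k_{l+1}'),\qquad\E\ip{h_l}Y\le C_L(k_l'+k_{l+1}').
\end{equation}

For $x\in\Omega$, let $l^*$ be the largest $l$ with $|V(x)-G_l(x)|>2^l$, or $l_0-1$ if there is none. For $l>l^*$ no truncation occurs at $x$, so the terms $3\cdot2^lh_l(x)$ with $l>l^*$ add up to $G_{l^*+1}(x)$. Therefore
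\[
\Big|V(x)-\sum_l3\cdot2^lh_l(x)\Big|\le8\cdot2^{l^*}\le4\cdot2^{l_0}+8\sum_l2^l\Delta_{2^l}(V(x),G_l(x)).
\]
Multiply by $|Y(x)|$, sum over $x$, and use (ii), \eqref{Eglobal} and \eqref{Elink}:
\[
\E\ip VY\le4L^2n\,2^{l_0}+C_L\sum_{l=l_0}^{l_1}2^lk_l' .
\]
Letting $l_0\to-\infty$ and $l_1\to\infty$, and using \eqref{Ek}, we get \eqref{Edual} and hence \eqref{Esplit}.\smallskip

\emph{Step 7: Rounding.} Given $T=\tau$, the vector $\theta_T$ is supported on $\tau$ and satisfies $\theta_T|_\tau\preceq\varepsilon|_\tau$. Apply Lemma~\ref{Ldense} conditionally on $T$. By \eqref{Esplit}, $Y$ is a sum of $11(L+2)$ real vectors $W$. Each is supported on one of the sets $T$, and is $C_L$-elementary with respect to a $\sigma$-field $\mathscr H$ for which $T$ is measurable. Ordering each set $T\cap\Omega_i$ by a fresh coin toss writes $T$ as a union of two samples. We add these coins to $\mathscr H$.

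Round all coordinates of all the $W$ independently and without bias to neighboring integers, obtaining vectors $\widehat W$. Each $\widehat W$ satisfies the hypotheses of Lemma~\ref{Lint} with $K=K(L)$. So does the integer vector $Y-\sum\widehat W=\sum(W-\widehat W)$, with respect to the $\sigma$-field of everything constructed before rounding, since it is supported in $X^1\cup\dots\cup X^L\cup B\cup F$. Lemma~\ref{Lint} completes the proof.
\end{proof}

\section{Proofs of the tail and convexity theorems}

To verify condition (ii) we need Theorem~\ref{Tli} for general alphabets. The proof is Li's \cite{Li}, with the Hoeffding decomposition in place of the Fourier--Walsh expansion.

\begin{lemma}\label{Lcover}
Let $Z\subseteq\Omega$ be a random set with at most one point in each $\Omega_i$. Suppose $L\in\N$ and $\P(I\subseteq Z)\le\prod_{x\in I}L\mu(x)$ for all $I$. Then $Z$ can be covered by $2L$ samples.
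\end{lemma}

\begin{proof}
Coloring the points independently with $L$ colors reduces us to $L=1$. Let $\mathscr A\subseteq\prod\Omega_i$ have measure $a>0$, and let $1_{\mathscr A}=\sum_Uf_U$ be its orthogonal Hoeffding decomposition. Suppose $z=(z_i)_{i\in D}$ is not contained in the union of two members of $\mathscr A$. Put $\psi_i(x):=1_{\{x=z_i\}}/\mu(z_i)-1$, so that $\psi_i(x)\psi_i(x')=1$ when $x,x'\ne z_i$. For independent samples $X,X'$,
\[
0=\E\Big[1_{\mathscr A}(X)1_{\mathscr A}(X')\prod_{i\in D}\big(1-\psi_i(X_i)\psi_i(X_i')\big)\Big]=\sum_{U\subseteq D}(-1)^{|U|}f_U(z)^2 .
\]
Hence $\sum_{\emptyset\ne U\subseteq D}f_U(z)^2\ge a^2$. By hypothesis, the mean of this sum at $z=Z$ is at most $\sum_{U\ne\emptyset}\E f_U(X)^2=a(1-a)$. So $Z$ is covered by two members of $\mathscr A$ with probability at least $1-(1-a)/a$.

Apply this to $r$ independent copies of the whole system, letting $\mathscr A$ consist of the $r$-tuples whose empirical law is within $\eta$ of $\bigotimes\mu_i$. For large $r$, some covered realization of the $r$ copies of $Z$ has empirical law within $\eta$ of the law of $Z$. The empirical law of the resulting triples $(z,x,x')$ is supported on $\{z\subseteq x\cup x'\}$. A limit point as $\eta\to0$ is the required coupling.
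\end{proof}

\begin{lemma}\label{Lminimax}
Let $\mathscr F$ be a nonempty family of positive functions on a finite set $E$. Let $\kappa$ be the infimum of $\sum c_k$ over finite combinations $\sum c_kf_k\ge1$ with $c_k\ge0$ and $f_k\in\mathscr F$. Then some positive measure $\nu$ on $E$ has mass $\kappa$ and satisfies $\int f\,d\nu\le1$ for all $f\in\mathscr F$.
\end{lemma}

\begin{proof}
Assume $\kappa>0$. Every convex combination of members of $\mathscr F$ has minimum at most $1/\kappa$. By the minimax theorem, some probability measure on $E$ gives all of them integral at most $1/\kappa$. Multiply it by $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA}]
\emph{Step 1: Lifting.} Suppose first that the $X_i$ take finitely many values, and let $\nu\ne0$ satisfy \eqref{Eben}. Taking $\varphi=0$ shows that its mass $|\nu|$ is at most $1$. Large multiples of the indicator of the complement of the support of $X_i$ show that $\nu$ lives on the support of $X$.

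Fix $U\subseteq\{1,\dots,n\}$ and points $y_i$ with $p_i:=\P(X_i=y_i)>0$. Taking $\varphi_i=\log(1/p_i)1_{\{y_i\}}$ for $i\in U$, and $\varphi_i=0$ otherwise, gives
\begin{equation}\label{Espread}
\nu(x_i=y_i\ \forall i\in U)\le\prod_{i\in U}e^Lp_i .
\end{equation}
Let $X,X',Y,J$ be independent. Here $X'$ is a copy of $X$, the vector $Y$ has law $\nu/|\nu|$, and $J$ equals $\pm1$ with probability $|\nu|/2$ each and $0$ otherwise. Let $\mu_i$ be the law of $(X_i,X_i')$, on a separate copy $\Omega_i$ of its support. Put
\[
\widetilde Y:=J\sum_i\big(e_{(Y_i,X_i')}-e_{(X_i,X_i')}\big).
\]
This vector is symmetric. It satisfies (ii), with a constant depending on $L$, by \eqref{Espread} and Lemma~\ref{Lcover}; the lemma is applied to the set that equals $\{(Y_i,X_i'):i\le n\}$ when $J\ne0$ and is empty otherwise.

For (i), let $\|v\|_\infty\le1$, and put $m:=\sum_i\E v(X_i,X_i')$ and $\varphi_i(y):=\log\E e^{2v(y,X_i')}$. Then $|\varphi_i|\le2$ and
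\[
0\le\varphi_i(y)-2\E v(y,X_i')\le5\,\E v(y,X_i')^2 .
\]
It follows that $\Lambda(\varphi)\le C\|v\|_\mu^2$, and \eqref{Eben} yields
\[
|\nu|\ \E\exp\Big(2\sum_iv(Y_i,X_i')-2m\Big)\le\exp(C_L\|v\|_\mu^2).
\]
The same bound holds for $X$ in place of $Y$, without the factor $|\nu|$. Apply both bounds to $\pm v$. By the Cauchy--Schwarz inequality, $\E e^{\ip v{\widetilde Y}}\le1+\exp(C_L\|v\|_\mu^2)$. Theorem~\ref{TC} now writes $\widetilde Y$ as a sum of $r=r(L)$ signed samples.\smallskip

\emph{Step 2: Return to the semigroup.} In each block, map $e_{(x,x')}$ to $\delta_x-\delta_{x'}$. A signed sample is sent to $(\delta_{Z_i}-\delta_{W_i})_i$, where the bit $\xi_i$ selects $Z_i$ from the $i$th pair and $\xi_i'$ selects $W_i$. Both $Z$ and $W$ are copies of $X$. So there are copies $Z^k,W^k$ of $X$ such that, for every $i$,
\[
J(\delta_{Y_i}-\delta_{X_i})=\sum_{k=1}^r(\delta_{Z_i^k}-\delta_{W_i^k}).
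\]
Fix $j$ and write $\pi(x):=z_0x_1\cdots x_j$. On $\{J=1\}$, commutativity gives
\[
\pi(Y)\prod_k\pi(W^k)=\pi(X)\prod_k\pi(Z^k).
\]
By invariance, $d_\G(z_1,\pi(Y))$ is the distance between $z_1\prod_k\pi(W^k)$ and the right-hand side. Comparing both with $z_1^{r+1}$, we get
\[
d_\G(z_1,\pi(Y))\le d_\G(z_1,\pi(X))+\sum_k\big(d_\G(z_1,\pi(Z^k))+d_\G(z_1,\pi(W^k))\big).
\]
On $\{J=-1\}$ the same holds, with the roles of $Z^k$ and $W^k$ exchanged. Take the maximum over $j$, or take $j=n$. A union bound proves (1) with $q=2r+1$.\smallskip

\emph{Step 3: Conclusion.} For general $X_i$, choose Borel maps $\G\to\G$ with finite range that converge pointwise to the identity. Condition \eqref{Eben} passes to the images of $\nu$ and $X$. Since $U_n$ is continuous, Fatou's lemma gives $\nu(U_n>qt')\le q\,\P(U_n(X)\ge t')$ for all $t'>t$. Let $t'\downarrow t$.

For (2), apply Lemma~\ref{Lminimax} to $E=\{U_n>qt\}$ and the functions $e^{T_\varphi-L\Lambda(\varphi)}$. This gives a measure on $E$ of mass $\Ben_L(E)$ satisfying \eqref{Eben}, to which (1) applies.
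\end{proof}

\begin{proof}[Proof of Corollary~\ref{Ckk}]
Put $\Phi(y):=d_\G(0,\sum y_ix_i)$ for $y\in\Z^n$. Let $Y$ have the law of $\varepsilon$ conditioned on an event of probability at least $e^{-p}$, and let $K:=\lceil\sqrt p\,\rceil$. Color the coordinates independently with $K$ colors. Let $H^k$ agree with $Y$ on color $k$ and with an independent sign vector $\varepsilon'$ elsewhere. By H\"older's inequality,
\[
\E e^{\ip v{H^k}}\le e^{|v|^2/2}\,\E\exp\Big(\frac1K\sum_iY_i\tanh v_i\Big)\le e^{|v|^2/2}\big(e^pe^{p^2|v|^2/(2K^2)}\big)^{1/p}\le e^{1+|v|^2}.
\]
For $X_i=\varepsilon_ix_i$, each $T_\varphi$ is a linear form $\ip v\cdot$ in the signs, with $|v|^2\le2\Lambda(\varphi)$. So $e^{-1}$ times the law of $(H_i^kx_i)_i$ satisfies \eqref{Eben} with $L=2$, and $\E\Phi(H^k)\le C\,\E\Phi(\varepsilon)$. Since $Y=\sum_kH^k-(K-1)\varepsilon'$, we get $\E\Phi(Y)\le C\sqrt p\,\E\Phi(\varepsilon)$. Hence $\P(\Phi(\varepsilon)>C\sqrt p\,\E\Phi(\varepsilon))<e^{-p}$ for all $p\ge1$, and the moment bound follows by integration.
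\end{proof}

\begin{proof}[Proof of Theorem~\ref{TB}]
\emph{Step 1: Factorial moments.} Write $(y)_k:=y(y-1)\cdots(y-k+1)$. For $k\ge1$, $w=k/\lambda$, $e^s=1+w$ and $y\in\Z$,
\[
(|y|)_k\,w^k/k!\le(1+w)^{|y|}\le2\cosh(sy),\qquad\lambda(\cosh s-1)\le k/2 .
\]
A product of hyperbolic cosines is a positive combination of exponentials. So the hypothesis in (1), together with $2\,k!\,(\lambda/k)^ke^{k/2}\le(4\lambda)^k$, gives
\begin{equation}\label{Efact}
\E\prod_a(|Y_a|)_{k_a}\le2\prod_a(4\lambda_a)^{k_a}\qquad(k_a\ge0).
\end{equation}
By the binomial theorem, $\E\prod_a(1+w_a)^{|Y_a|}\le2\exp(4\sum_a\lambda_aw_a)$ for all $w_a\ge0$.\smallskip

\emph{Step 2: Proof of} (1). Let $m>2\max\lambda_a$ be an integer. For $a\le N$ and $s\le m$, take a two-point block $\{x_{a,s},o_{a,s}\}$ with $\mu(x_{a,s})=2\lambda_a/m$. For each $a$, throw $|Y_a|$ unit charges of the sign of $Y_a$ independently and uniformly on $x_{a,1},\dots,x_{a,m}$. Let $\widetilde Y$ be the resulting vector if no two charges land on the same point, and $0$ otherwise.

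The vector $\widetilde Y$ is symmetric. Given $Y$, any $k$ specified points among $x_{a,1},\dots,x_{a,m}$ are all hit with probability at most $(|Y_a|)_k/m^k$. By \eqref{Efact}, Lemma~\ref{Lcover} applies to the support of $\widetilde Y$ with $L=4$, which gives (ii).

For $\|v\|_\infty\le1$, let $\bar v_a$ and $w_a$ be the averages over $s$ of $v(x_{a,s})$ and $v(x_{a,s})^2$. Using $e^u\le1+u+u^2$ for $|u|\le1$, the Cauchy--Schwarz inequality and Step 1,
\[
\E e^{\ip v{\widetilde Y}}\le1+\E\exp\sum_a(\bar v_aY_a+w_a|Y_a|)\le3\exp\Big(C\sum_a\lambda_aw_a\Big)\le3\exp(C\|v\|_\mu^2).
\]
By Theorem~\ref{TC}, $\widetilde Y$ is a sum of a universal number $q$ of signed samples. Project to $\Z^N$ by adding, for each $a$, the coordinates at $x_{a,1},\dots,x_{a,m}$. As $m\to\infty$, the projection of $\widetilde Y$ converges in law to $Y$, and that of a signed sample converges in law to $\Pi$. The joint laws are tight, and a limit point proves (1).\smallskip

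\emph{Step 3: Proof of} (2). Let $\delta:=\P(\Pi\notin A)$. If $\delta=0$ then $A=\Z^N$, so assume $\delta>0$. Choose a bounded box $Q$ with $\P(\Pi\notin Q)\le\delta$, and let $E$ be the set of its lattice points outside the $q$-fold sumset of $A$. Apply Lemma~\ref{Lminimax} to the functions $e^{\ip v\cdot}/\E e^{\ip v\Pi}$, obtaining a measure $\nu$ on $E$ of mass $\kappa\le1$.

Let $\check\nu$ be the reflection of $\nu$. A vector $Y$ with law $(\nu+\check\nu)/2+(1-\kappa)\delta_0$ satisfies the hypothesis of (1). When $Y\in E$, one of its $q$ summands lies outside $A$. Thus $\kappa/2\le\P(Y\in E)\le q\delta$. By the definition of $\kappa$, some nonnegative combination $\Psi$ of exponentials satisfies $\Psi\ge1$ on $E$ and $\E\Psi(\Pi)\le3q\delta$. The convex set $K:=Q\cap\{\Psi<1\}$ has the required properties.
\end{proof}

\subsection*{Concluding remarks}

Unlike Theorem~\ref{Tkr}, Theorem~\ref{TA} is false without commutativity. We use the counting quasimorphisms of \cite{EF} on the free group with generators $a,b$. Fix $m$. Let $c(g)$ be the largest number of disjoint subwords $ww$, with $w\in\{a,b\}^m$, in the reduced word of $g$, and let $\phi(g):=c(g)-c(g^{-1})$. Without cancellation, $c(gh)-c(g)-c(h)\in\{0,1\}$. Hence $|\phi(gh)-\phi(g)-\phi(h)|\le3$ for all $g,h$. It follows that
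\[
|g|:=1_{\{g\ne1\}}+\sup_{x,y}|\phi(xgy)-\phi(xy)|
\]
defines a bi-invariant metric, with $|\phi(g)|\le|g|\le|\phi(g)|+10$.

Take $z_0=z_1=1$ and $n=2m^2$. Let the $X_i$ be uniform on $\{a,b\}$, and let $Y=w_1w_1\cdots w_mw_m$ with independent uniform $w_j\in\{a,b\}^m$. Identifying letters with signs, each sign occurs twice in $Y$, so $\E e^{\ip vY}\le e^{|v|^2}$. Thus \eqref{Eben} holds with $L=2$. (For a single square $ww$, this verifies the example before Theorem~\ref{TA}.) But $U_n(Y)\ge m$ always, while $\P(U_n(X)>10)\le2m^22^{-m}$.

Two questions remain open. Our values of $q$ are far from optimal, and we do not know the least number of summands in Theorem~\ref{TB}. Also, $\Ben_L$ allows arbitrary positive combinations of exponential bounds, so Theorem~\ref{TA}(2) is a fractional statement in the sense of \cite{Ta10}. We do not know whether a plain union bound over events $\{T_\varphi\ge u\}$ always suffices, which would extend \cite{OA} to the present setting.

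\begin{thebibliography}{99}

\bibitem{BL} W. Bednorz and R. Lata{\l}a, On the boundedness of Bernoulli processes, \emph{Ann. of Math.} \textbf{180} (2014), 1167--1203.

\bibitem{BM} W. Bednorz and R. Martynek, The suprema of infinitely divisible processes, \emph{Ann. Probab.} \textbf{50} (2022).

\bibitem{Be} G. Bennett, Probability inequalities for the sum of independent random variables, \emph{J. Amer. Statist. Assoc.} \textbf{57} (1962), 33--45.

\bibitem{Ca} L. A. Caffarelli, Monotonicity properties of optimal transportation and the FKG and related inequalities, \emph{Comm. Math. Phys.} \textbf{214} (2000), 547--563.

\bibitem{DL} I. Dinur and I. Livni Navon, Exponentially small soundness for the direct product Z-test, \emph{Computational Complexity Conference}, 2017.

\bibitem{EF} D. B. A. Epstein and K. Fujiwara, The second bounded cohomology of word-hyperbolic groups, \emph{Topology} \textbf{36} (1997), 1275--1289.

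\bibitem{HM} P. Hitczenko and S. Montgomery-Smith, Measuring the magnitude of sums of independent random variables, \emph{Ann. Probab.} \textbf{29} (2001), 447--466.

\bibitem{HJ} J. Hoffmann-J{\o}rgensen, Sums of independent Banach space valued random variables, \emph{Studia Math.} \textbf{52} (1974), 159--186.

\bibitem{HST} D. M. Hua, A. Song and S. Tudose, On Talagrand's convexity conjecture, arXiv:2605.10908 (2026).

\bibitem{IKW} R. Impagliazzo, V. Kabanets and A. Wigderson, New direct-product testers and 2-query PCPs, \emph{SIAM J. Comput.} \textbf{41} (2012).

\bibitem{KR1} A. Khare and B. Rajaratnam, The Hoffmann--J{\o}rgensen inequality in metric semigroups, \emph{Ann. Probab.} \textbf{45} (2017), 4101--4111.

\bibitem{KR2} A. Khare and B. Rajaratnam, The Khinchin--Kahane and L\'evy inequalities for abelian metric groups, and transfer from normed (abelian semi)groups to Banach spaces, \emph{J. Math. Anal. Appl.} \textbf{528} (2023); arXiv:1610.03037.

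\bibitem{Li} C. Li, On $p$-spread measures, arXiv:2609.08967 (2026).

\bibitem{LZ} J. Liu and I. Zadik, A Bayesian proof of the Bernoulli theorem, arXiv:2608.11031 (2026).

\bibitem{OA} OpenAI, Talagrand's discrete-convexity conjecture, preprint, github.com/openai/math (2026).

\bibitem{PP} J. Park and H. T. Pham, On a conjecture of Talagrand on selector processes and a consequence on positive empirical processes, \emph{Ann. of Math.} \textbf{199} (2024).

\bibitem{So} A. Song, Sum of Gaussian vectors and large sets, arXiv:2602.22342 (2026).

\bibitem{SZ} T. Steinke and L. Zakynthinou, Reasoning about generalization via conditional mutual information, \emph{Conference on Learning Theory}, 2020.

\bibitem{Ta95} M. Talagrand, Are all sets of positive measure essentially convex?, in \emph{Geometric Aspects of Functional Analysis}, Birkh\"auser, 1995, 295--310.

\bibitem{Ta10} M. Talagrand, Are many small sets explicitly small?, \emph{Proc. 42nd ACM Symposium on Theory of Computing}, 2010.

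\bibitem{Ta21} M. Talagrand, \emph{Upper and Lower Bounds for Stochastic Processes}, 2nd ed., Springer, 2021.

\bibitem{Uc} A. Uchiyama, A constructive proof of the Fefferman--Stein decomposition of $\mathrm{BMO}(\R^n)$, \emph{Acta Math.} \textbf{148} (1982), 215--241.

\end{thebibliography}

\end{document}
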